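\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\divg}{div}

\title[Regularity of minimizing $p$-harmonic maps into spheres]{Normal variations and regularity of minimizing $p$-harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
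\subjclass[2020]{58E20, 35B65, 35J60}

\begin{document}

\begin{abstract}
We show that minimizing $p$-harmonic maps from $B^3$ into $\Sp^k$, $k\ge3$, have no interior singularities if $p\ge\frac{10}{9}$. For $k=3$ this was known for $p\ge\frac{7-\sqrt{17}}2\approx1.44$. The proof tests stability with fields that are normal to the image and vanish together with the Jacobian. We also obtain regularity of minimizers from $B^4$ to $\Sp^4$ and from $B^5$ to $\Sp^5$ in ranges that contain every $p\ge2$. Sharp bounds on the dimension of the singular set follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1<p<\infty$ and let $B^n$ be the open unit ball of $\R^n$. A map $u\in W^{1,p}(B^n,\Sp^k)$ is a \emph{minimizing $p$-harmonic map} if no $\Sp^k$-valued map with the same trace has smaller energy
\[
 E_p(u)\coloneqq\int_{B^n}|\nabla u|^p\dif x .
\]
By the work of Schoen--Uhlenbeck \cite{SU1} for $p=2$ and of Hardt--Lin \cite{HL} for all $p$, such a map is locally $C^{1,\alpha}$ outside a relatively closed set $\sing u$ of Hausdorff dimension at most $n-\lfloor p\rfloor-1$. We call $u$ \emph{regular} if $\sing u=\emptyset$.

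If $n\ge k+1$ and $p<k+1$, the boundary values can force singularities for topological reasons. If $n\le k$ there is no such obstruction, but a singularity may still be favorable for the energy. The model is the equator map $x\mapsto(x/|x|,0)$, which is minimizing for $2\le p\le n-2\sqrt{n-1}$, see J\"ager--Kaul \cite{JK} and Hong \cite{Hong}. It is unstable for $n-2\sqrt{n-1}<p<n$. In dimensions $n\le5$ it is thus unstable for all $1<p<n$, and it is natural to ask whether minimizers are then always regular.

For $p=2$ the picture is complete: minimizers from $B^n$ to $\Sp^k$ are regular when $n\le\min\{k,6\}$. This is due to Schoen--Uhlenbeck \cite{SU3}, Okayasu \cite{Ok}, Lin--Wang \cite{LW} and Li \cite{Li}. The method of \cite{SU3} was carried over to other exponents by Xin--Yang \cite{XY} and Nakauchi \cite{Na}.

The case $n=k=3$ has received particular attention since Gastel \cite{Ga} related it to Cosserat elasticity and settled $2\le p\le\frac{32}{15}$. Mazowiecka and Mi\'skiewicz \cite{MM} treated $p\in[2,2.366]\cup[2.961,3)$, and Gastel, Mazowiecka and Mi\'skiewicz \cite{GMM} treated $p\in[2,2.642]$. The best result so far is that of Mazowiecka, Mi\'skiewicz and Tokarczuk \cite{MMT}, who proved regularity for $p\ge\frac{7-\sqrt{17}}2\approx1.438$. Our main theorem lowers this threshold and allows every target of dimension at least three.

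\begin{theorem}\label{thm:three}
Let $k\ge3$ and $p\ge\frac{10}9$. Then every minimizing $p$-harmonic map $u\in W^{1,p}(B^3,\Sp^k)$ is regular.
\end{theorem}

We do not reach all $p>1$. The range $1<p<\frac{10}9$ remains open, and Remark~\ref{rem:limit} shows where the argument stops.

In higher dimensions we prove the following.

\begin{theorem}\label{thm:higher}
Let $4\le n\le k$ and $1<p<n$. Assume that
\begin{align}
 k(n-p)^2&<4(k-p)(n-1),\label{eq:condA}\\
 (n-2)(n-p)(2-p)&\le2(p-1).\label{eq:condB}
\end{align}
Then every minimizing $p$-harmonic map $u\in W^{1,p}(B^n,\Sp^k)$ is regular.
\end{theorem}

Condition \eqref{eq:condB} is automatic for $p\ge2$. For such $p$, \cite[Theorem~3.1]{GMM} gives regularity under \eqref{eq:condA} together with a second hypothesis involving the Kato constant. For $n=k=4$ that result covers $2\le p\le\frac{5+\sqrt{13}}3\approx2.87$. Theorem~\ref{thm:higher} removes the second hypothesis whenever $k\ge n$. It does not contain Li's theorem for $p=2$ and $n=k=6$.

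To state the consequence for domains of arbitrary dimension, put
\[
 p_3\coloneqq\frac{10}9,\qquad p_4\coloneqq\frac{7-\sqrt{13}}2\approx1.697,\qquad p_5\coloneqq\frac{23-\sqrt{145}}6\approx1.826 .
\]

\begin{corollary}\label{cor:dim}
Suppose that either $k\in\{3,4,5\}$ and $p\ge p_k$, or $k\ge6$ and $p>k-4+\frac4k$. Let $u\in W^{1,p}(B^n,\Sp^k)$ be a minimizing $p$-harmonic map. Then $\sing u$ is empty if $n\le k$, it is discrete if $n=k+1$, and
\[
 \dim_{\mathcal H}\sing u\le n-k-1\qquad\text{if } n\ge k+1 .
\]
When $p<k+1$, this bound is attained for every $n\ge k+1$.
\end{corollary}

\section{Outline of the Proof}\label{sec:outline}

Both theorems reduce to a statement about homogeneous minimizers.

\begin{definition}
A map $u\colon\Sp^{n-1}\to\Sp^k$ is a \emph{minimizing tangent map} if its extension $U(x)=u(x/|x|)$ belongs to $W^{1,p}_{\rm loc}(\R^n)$ and minimizes the $p$-energy in every ball.
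\end{definition}

\begin{theorem}[{\cite[Theorems~3.1 and~4.5]{HL}}]\label{thm:HL}
Suppose that all minimizing tangent maps $\Sp^{j-1}\to\Sp^k$ with $j\le\ell$ are constant. Then the singular set of a minimizing $p$-harmonic map from $B^n$ to $\Sp^k$ is empty if $n\le\ell$, discrete if $n=\ell+1$, and of Hausdorff dimension at most $n-\ell-1$ if $n>\ell+1$. Off this set the map is locally $C^{1,\alpha}$. The hypothesis always holds for $\ell=\lfloor p\rfloor$.
\end{theorem}

We argue by induction on $n$. If the hypothesis holds for $\ell=n-1$, then $\sing U$ is a discrete cone, so $u\in C^{1,\alpha}(\Sp^{n-1})$. Accordingly, in the rest of this section and in Sections~\ref{sec:kato}--\ref{sec:stab}, we assume that
\begin{center}
 \emph{$1<p<n\le k$, and $u\colon\Sp^{n-1}\to\Sp^k$ is a minimizing tangent map of class $C^{1,\alpha}$.}
\end{center}
We write
\[
 \rho\coloneqq|\nabla u|,\qquad\Omega\coloneqq\{\rho>0\},\qquad\kappa\coloneqq p-2,\qquad h\coloneqq\tfrac14(n-p)^2 .
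\]
On the open set $\Omega$ the Euler--Lagrange system is nondegenerate, so $u$ is smooth there by standard elliptic theory (see \cite[Lemma~2.4]{MMT}). Let $\nabla^2u$ be the covariant Hessian, with values in $T_u\Sp^k$, and let $\Delta u$ be its trace. The system reads
\begin{equation}\label{eq:EL}
 \Delta u+\kappa\,\Delta_\infty u=0\quad\text{on }\Omega,\qquad\text{where }\Delta_\infty u\coloneqq\rho^{-1}\,du(\nabla\rho).
\end{equation}
Note that $|\Delta_\infty u|\le|\nabla\rho|$. The letter $D$ stands for the componentwise derivative of a map into a Euclidean space.

As in \cite{SU3}, we compare a Bochner inequality with a stability inequality. As in \cite{GMM,MMT}, we weight both by a power of $\rho$. Given $q>0$, set
\begin{equation}\label{eq:Bq}
 \beta\coloneqq\frac{q-\kappa}2,\qquad
 \cB_q\coloneqq|\nabla^2u|^2+(q-2)|\nabla\rho|^2+\kappa(q-p)|\Delta_\infty u|^2 .
\end{equation}
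In the notation of \cite{MMT}, $q=p+2\gamma$ and $\beta=1+\gamma$.

Let $n=3$. For an oriented orthonormal frame $e_1,e_2$ of $\Sp^2$ put $u_i=du(e_i)$ and
\begin{equation}\label{eq:Xi}
 \omega\coloneqq u\wedge u_1\wedge u_2\in\Lambda^3\R^{k+1},\qquad J\coloneqq|\omega|,\qquad\Xi\coloneqq\sqrt2\,\rho^{\beta-2}\omega .
\end{equation}
These quantities do not depend on the frame. The Jacobian $J$ satisfies $J\le\rho^2/2$. The Bochner formula gives
\begin{equation}\label{eq:outB}
 \int_\Omega\rho^{q-2}\cB_q\le\int_\Omega\rho^{q-2}\big(2J^2-\rho^2\big).
\end{equation}

In \cite{MMT} the term $2J^2$ is replaced by $\rho^4/2$, and stability is tested with $\rho^\beta$ times the conformal fields of the target. This is costly for $p$ near $1$: where $\nabla u$ has rank one, $\cB_q$ controls $|\nabla\rho|^2$ only with a constant of order $p-1$. However, $J$ vanishes at exactly those points. We therefore keep the term $2J^2$ and use test fields that vanish with $J$. For $k=3$ the test field is the Hodge dual of $\Xi$, which is normal to the image of $u$. This leads to
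\begin{equation}\label{eq:outS}
 \int_\Omega\rho^{p-2}|D\Xi|^2\ge\int_\Omega\rho^{q-2}\Big(2J^2-\frac{2hJ^2}{\rho^2}\Big).
\end{equation}
The two inequalities are linked by the pointwise estimate
\begin{equation}\label{eq:outK}
 \rho^{p-2}|D\Xi|^2\le\rho^{q-2}\cB_q ,
\end{equation}
which holds with the single exponent $q=\frac89$ for all $\frac{10}9\le p<3$. The terms $2J^2$ then cancel, and what is left forces $\rho\equiv0$.

The use of normal variations goes back to Simons' work on minimal cones \cite{Si}. For harmonic maps into spheres, the advantage of distinguished directions over averaging was stressed by Li \cite{Li}, who selects them globally by means of spherical harmonics. The new ingredients here are the Jacobian weight and the estimate \eqref{eq:outK}. Theorem~\ref{thm:higher} uses the averaged test fields, with a pointwise estimate that extends \cite[Lemma~3.1]{MMT} to higher dimensions.

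To handle the zeros of $\rho$, fix a smooth nondecreasing $\eta\colon\R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and let
\[
 \eta_\delta\coloneqq\eta(\rho/\delta),\qquad\delta>0 .
\]
Then $\eta_\delta\in C_c^\infty(\Omega)$, $\eta_\delta\nearrow1$ on $\Omega$ as $\delta\searrow0$, and
\begin{equation}\label{eq:cutoff}
 |\nabla\eta_\delta|\le C\rho^{-1}|\nabla\rho|\,\mathbf 1_{\{\delta\le\rho\le2\delta\}} .
\end{equation}
All computations take place in $\Omega$, so no second derivatives are needed on $\{\rho=0\}$. We prove the pointwise estimates first, since they justify letting $\delta\to0$ in the Bochner inequality. That inequality in turn justifies the limit in the stability inequalities.

\section{Mixed Kato-Type Inequalities}\label{sec:kato}

Fix a point of $\Omega$. By the singular value decomposition there are orthonormal bases $(e_i)$ of $T\Sp^{n-1}$ and $(E_a)$ of $T_u\Sp^k$ at this point with
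\[
 u_i=\rho\,\theta_iE_i,\qquad\theta_i\ge0,\qquad\sum_i\theta_i^2=1 .
\]
Write $u_{ij}=\nabla^2u(e_i,e_j)$, $u^a_{ij}=\langle u_{ij},E_a\rangle$ and $z_i=\partial_i\rho$. Then
\begin{equation}\label{eq:z}
 z_i=\sum_j\theta_ju^j_{ij},\qquad\Delta_\infty u=\sum_i\theta_iz_iE_i ,
\end{equation}
and \eqref{eq:EL} becomes
\begin{equation}\label{eq:ELframe}
 \sum_ju^i_{jj}=-\kappa\theta_iz_i\quad(i\le n-1),\qquad\sum_ju^a_{jj}=0\quad(a\ge n).
\end{equation}
The splitting of the Hessian by directions used below is taken from \cite{MM,GMM}.

\begin{lemma}[Kato-Type Inequality for the Jacobian]\label{le:jac}
Let $n=3$, $\frac{10}9\le p<3$ and $q=\frac89$. At every point of $\Omega$,
\[
 \cB_q\ge\tfrac8{81}|\nabla\rho|^2\qquad\text{and}\qquad\cB_q\ge\rho^{2-2\beta}|D\Xi|^2 .
\]
\end{lemma}

\begin{proof}
Let $A_{ij}$ be the component of $u_{ij}$ orthogonal to $E_1$ and $E_2$, and let $|A|^2=\sum_{i,j}|A_{ij}|^2$. By \eqref{eq:ELframe}, $A_{11}=-A_{22}$. We have
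\begin{equation}\label{eq:splitB}
 \cB_q=|A|^2+b_1+b_2,
\end{equation}
where
\[
 b_1\coloneqq(u^1_{11})^2+2(u^2_{12})^2+(u^1_{22})^2+\big(q-2+\kappa(q-p)\theta_1^2\big)z_1^2,
\]
and $b_2$ is obtained by exchanging the indices $1$ and $2$.

We now differentiate $\omega$, using an oriented frame that is parallel at the given point. The Euclidean derivative of $u_j$ along $e_i$ differs from $u_{ij}$ by a multiple of $u$, and $u_i\wedge u_1\wedge u_2=0$. Hence
\begin{align*}
 D_i\omega&=u\wedge(u_{1i}\wedge u_2+u_1\wedge u_{2i})\\
 &=\rho\,(\theta_2u^1_{1i}+\theta_1u^2_{2i})\,u\wedge E_1\wedge E_2
 +\rho\theta_2\,u\wedge A_{1i}\wedge E_2+\rho\theta_1\,u\wedge E_1\wedge A_{2i}.
\end{align*}
The three terms in the last line are mutually orthogonal. Since $A_{11}=-A_{22}$,
\[
 \sum_i\big(\theta_2^2|A_{1i}|^2+\theta_1^2|A_{2i}|^2\big)=|A_{11}|^2+|A_{12}|^2=\tfrac12|A|^2 .
\]
Together with $\omega=\rho^2\theta_1\theta_2\,u\wedge E_1\wedge E_2$, this gives
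\begin{equation}\label{eq:splitXi}
 \rho^{2-2\beta}|D\Xi|^2=|A|^2+d_1+d_2,
\end{equation}
where
\[
 d_1\coloneqq2\big(\theta_2u^1_{11}+\theta_1u^2_{12}+(\beta-2)\theta_1\theta_2z_1\big)^2,
\]
and $d_2$ again arises by exchanging the indices. The term $|A|^2$ has the same coefficient in \eqref{eq:splitB} and \eqref{eq:splitXi}. By symmetry, it remains to prove that $b_1\ge\frac8{81}z_1^2$ and $b_1\ge d_1$.

Put
\[
 z=z_1,\qquad w=\theta_2u^1_{11}-\theta_1u^2_{12},\qquad s=2\theta_1\theta_2,\qquad c=\theta_1^2-\theta_2^2,
\]
so that $s^2+c^2=1$. From \eqref{eq:z} and \eqref{eq:ELframe},
\[
 u^1_{11}=\theta_1z+\theta_2w,\qquad u^2_{12}=\theta_2z-\theta_1w,\qquad u^1_{22}=-u^1_{11}-\kappa\theta_1z .
\]
Substituting, we find
\begin{equation}\label{eq:bd}
 b_1=q(1+\kappa\theta_1^2)z^2+\kappa s\,zw+2w^2,\qquad d_1=\tfrac12(\beta sz-2cw)^2 .
\end{equation}

Let $t=\theta_1^2$. Minimizing in $w$ yields
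\[
 b_1\ge\big(q(1+\kappa t)-\tfrac12\kappa^2t(1-t)\big)z^2 .
\]
If $0\le\kappa<1$, the coefficient is at least $\frac89-\frac18>\frac8{81}$. If $\kappa<0$, then $|\kappa|\le\frac89=q$, and the coefficient is at least
\[
 q\Big(1-|\kappa|\,\frac{t(3-t)}2\Big)\ge q(1-|\kappa|)\ge\frac8{81}.
\]
This proves the first claim.

For the second, \eqref{eq:bd} gives
\begin{align*}
 b_1-d_1&=\Big(q(1+\kappa\theta_1^2)-\frac{\beta^2s^2}2\Big)z^2+(\kappa+2\beta c)\,s\,zw+2s^2w^2\\
 &=2\Big(sw+\frac{\kappa+2\beta c}4\,z\Big)^2+\Big(q(1+\kappa\theta_1^2)-\frac{4\beta^2+\kappa^2+4\beta\kappa c}8\Big)z^2 .
\end{align*}
The terms quadratic in $c$ have cancelled. Since $2\beta+\kappa=q$ and $2\beta-\kappa=q+4-2p$, the last bracket equals $\theta_1^2\Lambda_1+\theta_2^2\Lambda_2$, where
\begin{equation}\label{eq:Lambda}
 \Lambda_1=q\Big(p-1-\frac q8\Big),\qquad\Lambda_2=q-\frac{(q+4-2p)^2}8 .
\end{equation}
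For $q=\frac89$ we obtain
\[
 \Lambda_1=\frac89\Big(p-\frac{10}9\Big)\ge0,\qquad\Lambda_2=\frac12\Big(p-\frac{10}9\Big)\Big(\frac{34}9-p\Big)\ge0 .
\]
Thus $b_1\ge d_1$.
\end{proof}

\begin{remark}\label{rem:limit}
Formula \eqref{eq:Lambda} is valid for every $q>0$. The inequality $\Lambda_1\ge0$ means that $\sqrt q\le2\sqrt{2(p-1)}$, while $\Lambda_2\ge0$ implies $\sqrt2-\sqrt q\le\sqrt{2(p-1)}$. Together they force $p\ge\frac{10}9$. Hence no other choice of $q$ extends this proof to smaller $p$. This limits the argument only, and we know of no singular minimizer from $B^3$ to $\Sp^3$ for any $p>1$.
\end{remark}

\begin{lemma}[Mixed Kato--Cauchy--Schwarz Inequality]\label{le:mixed}
Let $n\ge3$, and let $q$ be such that $0<\beta\le1$ and $(n-2)(1-\beta)\le p-1$. At every point of $\Omega$,
\[
 \cB_q\ge\Big(q-\frac{\beta^2}2\Big)\big(|\nabla\rho|^2-|\Delta_\infty u|^2\big)+(p-1)\beta\,|\Delta_\infty u|^2 .
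\]
\end{lemma}

\begin{proof}
Discarding some components of the Hessian, we have
\[
 |\nabla^2u|^2\ge\sum_iH_i,\qquad H_i\coloneqq(u^i_{ii})^2+\sum_{j\ne i}(u^i_{jj})^2+2\sum_{j\ne i}(u^j_{ij})^2 .
\]
Fix $i$, and let $z=z_i$, $t=\theta_i^2$ and $\sigma=1-\beta$. For $j\ne i$, completing squares gives
\begin{align*}
 (u^i_{ii})^2&\ge2\theta_iz\,u^i_{ii}-tz^2,\\
 (u^i_{jj})^2&\ge-2\sigma\theta_iz\,u^i_{jj}-\sigma^2tz^2,\\
 2(u^j_{ij})^2&\ge2(1+\sigma)\theta_jz\,u^j_{ij}-\tfrac12(1+\sigma)^2\theta_j^2z^2 .
\end{align*}
We add these inequalities. By \eqref{eq:ELframe} we have $-\sum_{j\ne i}u^i_{jj}=u^i_{ii}+\kappa\theta_iz$. By \eqref{eq:z}, the terms containing second derivatives then add up to $2(1+\sigma)z^2+2\sigma\kappa tz^2$. Therefore
\begin{align*}
 H_i&\ge\Big(2(1+\sigma)+\big(2\sigma\kappa-1-(n-2)\sigma^2\big)t-\tfrac12(1+\sigma)^2(1-t)\Big)z^2\\
 &=\Big((1-t)\big(2-\tfrac12\beta^2\big)+t\big(1+2\sigma(p-1)-(n-2)\sigma^2\big)\Big)z^2\\
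 &\ge\Big((1-t)\big(2-\tfrac12\beta^2\big)+t\big(1+\sigma(p-1)\big)\Big)z^2 ,
\end{align*}
where the last step uses $0\le(n-2)\sigma\le p-1$. Since $q-p=-2\sigma$, it follows that
\[
 H_i+\big(q-2+\kappa(q-p)t\big)z^2\ge\Big((1-t)\big(q-\tfrac12\beta^2\big)+t(p-1)\beta\Big)z^2 .
\]
Summing over $i$ and using $|\Delta_\infty u|^2=\sum_i\theta_i^2z_i^2$ completes the proof.
\end{proof}

\section{Bochner Inequality}\label{sec:boch}

The curvature of the target enters through
\[
 \cR\coloneqq\sum_{i,j}|u_i\wedge u_j|^2=\rho^4\Big(1-\sum_i\theta_i^4\Big)\le\frac{n-2}{n-1}\,\rho^4 .
\]
For $n=3$ we have $\cR=2J^2$. The next result is a version of \cite[Theorem~4.1]{MMT} in which this term is kept exact.

\begin{theorem}[Bochner Inequality]\label{thm:boch}
Let $n\ge3$ and $q>0$. Suppose that $\cB_q\ge c_0|\nabla\rho|^2$ on $\Omega$ for some constant $c_0>0$. Then
\begin{equation}\label{eq:boch}
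 \int_\Omega\rho^{q-2}\cB_q\le\int_\Omega\rho^{q-2}\big(\cR-(n-2)\rho^2\big).
\end{equation}
In particular,
\begin{equation}\label{eq:finite}
 \int_\Omega\rho^{q-2}|\nabla\rho|^2<\infty .
\end{equation}
\end{theorem}

\begin{proof}
On $\Omega$ the Bochner--Weitzenb\"ock formula \cite{ES} for maps from $\Sp^{n-1}$ to $\Sp^k$ reads
\[
 \tfrac12\Delta\rho^2=|\nabla^2u|^2+\langle\nabla\Delta u,\nabla u\rangle+(n-2)\rho^2-\cR .
\]
Multiply it by $g(\rho)$, where $g(\tau)=\eta(\tau/\delta)^2\tau^{q-2}$, and integrate by parts. By \eqref{eq:EL},
\[
 \int_\Omega g\,\langle\nabla\Delta u,\nabla u\rangle=-\int_\Omega\langle\Delta u,\,g\Delta u+\rho g'\Delta_\infty u\rangle=\int_\Omega(\kappa\rho g'-\kappa^2g)|\Delta_\infty u|^2 .
\]
Consequently,
\[
 \int_\Omega g\big(|\nabla^2u|^2-\kappa^2|\Delta_\infty u|^2\big)+\int_\Omega\rho g'\big(|\nabla\rho|^2+\kappa|\Delta_\infty u|^2\big)=\int_\Omega g\big(\cR-(n-2)\rho^2\big).
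\]
We have $|\nabla\rho|^2+\kappa|\Delta_\infty u|^2\ge0$ because $\kappa>-1$, and $\rho g'\ge(q-2)g$ because $\eta$ is nondecreasing. Hence
\[
 \int_\Omega\eta_\delta^2\rho^{q-2}\cB_q\le\int_\Omega\eta_\delta^2\rho^{q-2}\big(\cR-(n-2)\rho^2\big).
\]
The integrand on the left is nonnegative, and the one on the right is bounded in absolute value by $C\rho^q$. Letting $\delta\to0$, we get \eqref{eq:boch} by monotone and dominated convergence. Its right-hand side is finite, which gives \eqref{eq:finite}.
\end{proof}

\section{Stability Inequalities}\label{sec:stab}

We start from the standard second variation inequality for cones, cf.\ \cite{SU3,GMM}. It is the only place where minimality enters Sections~\ref{sec:kato}--\ref{sec:stab}.

\begin{lemma}\label{le:second}
Let $n\ge2$, and let $V\in C_c^\infty(\Omega,\R^{k+1})$ satisfy $\langle V,u\rangle=0$. Then
\begin{equation}\label{eq:second}
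 \int_\Omega\rho^{p-2}\Big(|DV|^2+\kappa\,\frac{\langle\nabla u,DV\rangle^2}{\rho^2}-(\rho^2-h)|V|^2\Big)\ge0,
\end{equation}
where $\langle\nabla u,DV\rangle=\sum_i\langle u_i,D_iV\rangle$.
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(0,\infty)$ let $W(x)=\zeta(|x|)V(x/|x|)$ and $U_t=(U+tW)/|U+tW|$. Since $|U+tW|^2=1+t^2|W|^2$, we have
\[
 |\nabla U_t|^2=|\nabla U|^2+2t\langle\nabla U,DW\rangle+t^2\big(|DW|^2-|\nabla U|^2|W|^2\big)+O(t^3)
\]
uniformly on the support of $W$. On that support $|\nabla U|$ is bounded away from zero, so we may expand $|\nabla U_t|^p$ under the integral. Minimality gives
\[
 \int|\nabla U|^{p-2}\Big(|DW|^2+\kappa\,\frac{\langle\nabla U,DW\rangle^2}{|\nabla U|^2}-|\nabla U|^2|W|^2\Big)\dif x\ge0 .
\]
Let $Q_0$ be the left-hand side of \eqref{eq:second} with $h$ replaced by $0$. As $\partial_rU=0$, in polar coordinates the last inequality becomes
\[
 Q_0\int_0^\infty\zeta^2r^{n-1-p}\dif r+\int_\Omega\rho^{p-2}|V|^2\int_0^\infty(\zeta')^2r^{n+1-p}\dif r\ge0 .
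\]
The infimum over $\zeta$ of the second radial integral divided by the first is the Hardy constant $h$.
\end{proof}

\begin{theorem}[Normal Stability Inequality]\label{thm:normal}
Let $n=3$ and $q>0$, and assume \eqref{eq:finite}. Then \eqref{eq:outS} holds.
\end{theorem}

\begin{proof}
Let $(\be_a)$ be the standard basis of $\R^{k+1}$ and $(\be_I)$ the induced orthonormal basis of $\Lambda^4\R^{k+1}$. Define linear maps $L_I\colon\Lambda^3\R^{k+1}\to\R^{k+1}$ by
\[
 \langle L_I\xi,v\rangle=\langle\be_I,\xi\wedge v\rangle\qquad\text{for all }v\in\R^{k+1}.
\]
For every $\xi\in\Lambda^3\R^{k+1}$,
\begin{equation}\label{eq:LI}
 \sum_I|L_I\xi|^2=\sum_a|\xi\wedge\be_a|^2=(k-2)|\xi|^2 .
\end{equation}
The fields $V_I=L_I(\eta_\delta\Xi)$ are smooth, also where $J=0$, and have compact support in $\Omega$. They are orthogonal to $u$, $u_1$ and $u_2$. By \eqref{eq:EL} they are orthogonal to $\Delta u$ as well. Differentiating $\langle u_i,V_I\rangle=0$, we obtain
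\[
 \langle\nabla u,DV_I\rangle=-\langle\Delta u-\rho^2u,V_I\rangle=0 .
\]
Insert $V_I$ into \eqref{eq:second} and sum over $I$. Applying \eqref{eq:LI} to $\eta_\delta\Xi$ and to its derivatives, and dividing by $k-2>0$, we get
\[
 \int_\Omega\rho^{p-2}|D(\eta_\delta\Xi)|^2\ge\int_\Omega\eta_\delta^2\rho^{p-2}(\rho^2-h)|\Xi|^2=\int_\Omega\eta_\delta^2\rho^{q-2}\Big(2J^2-\frac{2hJ^2}{\rho^2}\Big).
\]
The last integrand is bounded in absolute value by $C\rho^q$, so the right-hand side converges to that of \eqref{eq:outS}. On the left, $|\Xi|\le\rho^\beta$ together with \eqref{eq:cutoff} and \eqref{eq:finite} gives
\[
 \int_\Omega\rho^{p-2}|\nabla\eta_\delta|^2|\Xi|^2\le C\int_{\{0<\rho\le2\delta\}}\rho^{q-2}|\nabla\rho|^2\longrightarrow0 .
\]
By the triangle inequality in $L^2(\Omega,\rho^{p-2})$, the upper limit of the left-hand side is at most $\int_\Omega\rho^{p-2}|D\Xi|^2$.
\end{proof}

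For $n\ge4$ we use the averaged inequality. It appears in \cite[Lemma~3.4]{GMM} for $\beta=1$ and in \cite[Theorem~5.1]{MMT} for $n=k=3$.

\begin{theorem}[Averaged Stability Inequality]\label{thm:averaged}
Let $n\ge3$ and $q>0$, and assume \eqref{eq:finite}. Then
\begin{equation}\label{eq:averaged}
 \beta^2\int_\Omega\rho^{q-2}\big(k|\nabla\rho|^2+\kappa|\Delta_\infty u|^2\big)\ge\int_\Omega\rho^q\big((k-p)\rho^2-kh\big).
\end{equation}
\end{theorem}

\begin{proof}
For $f\in C_c^\infty(\Omega)$ let $V_a=f\,(\be_a-\langle\be_a,u\rangle u)$, $a=1,\dots,k+1$. A direct computation gives
\begin{gather*}
 \sum_a|V_a|^2=kf^2,\qquad\sum_a|DV_a|^2=k|\nabla f|^2+2\rho^2f^2,\\
 \sum_a\langle\nabla u,DV_a\rangle^2=|du(\nabla f)|^2+\rho^4f^2 .
\end{gather*}
Summing \eqref{eq:second} over $a$ thus yields
\[
 \int_\Omega\rho^{p-2}\Big(k|\nabla f|^2+\kappa\,\frac{|du(\nabla f)|^2}{\rho^2}\Big)\ge\int_\Omega\rho^{p-2}\big((k-p)\rho^2-kh\big)f^2 .
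\]
Take $f=\eta_\delta\rho^\beta$. By \eqref{eq:cutoff}, the two integrands are bounded in absolute value by $C\rho^{q-2}|\nabla\rho|^2$ and $C\rho^q$, respectively. Dominated convergence gives \eqref{eq:averaged}.
\end{proof}

\section{Regularity --- proof of the main theorems}\label{sec:reg}

The induction begins with tangent maps on the circle. For $k=3$ the following is shown in the proof of \cite[Proposition~6.1]{MMT}.

\begin{proposition}\label{pr:circle}
Let $k\ge2$ and $p>1$. Every minimizing tangent map $u\colon\Sp^1\to\Sp^k$ is constant.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:HL} we may assume that $p<2$, and then $u\in C^{1,\alpha}$. Suppose that $\Omega\ne\emptyset$. The inner product of \eqref{eq:EL} with $u'$ gives $(p-1)\rho\rho'=0$ on $\Omega$. Since $\rho$ is continuous, it is a positive constant on all of $\Sp^1$. Hence $u$ is a closed geodesic and $\rho$ is a positive integer. Let $V$ be a constant unit vector orthogonal to the plane of this geodesic. Then \eqref{eq:second} gives $\rho^2\le h=\frac14(2-p)^2<1$, a contradiction.
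\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Theorem~\ref{thm:HL} and Proposition~\ref{pr:circle}, we may assume that $p<3$, and it is enough to show that every minimizing tangent map $u\colon\Sp^2\to\Sp^k$ is constant. By the same two results, $u\in C^{1,\alpha}$.

Let $q=\frac89$. The first inequality of Lemma~\ref{le:jac} allows us to apply Theorem~\ref{thm:boch}, which gives \eqref{eq:outB} and \eqref{eq:finite}. Theorem~\ref{thm:normal} then gives \eqref{eq:outS}. Since $p-2+2\beta=q$, the second inequality of Lemma~\ref{le:jac} is \eqref{eq:outK}. Altogether,
\[
 \int_\Omega\rho^{q-2}\Big(2J^2-\frac{2hJ^2}{\rho^2}\Big)
 \le\int_\Omega\rho^{p-2}|D\Xi|^2
 \le\int_\Omega\rho^{q-2}\cB_q
 \le\int_\Omega\rho^{q-2}\big(2J^2-\rho^2\big).
\]
We cancel the finite integral of $2\rho^{q-2}J^2$ and use $J\le\rho^2/2$ to obtain
\[
 \int_\Omega\rho^q\le2h\int_\Omega\rho^{q-4}J^2\le\frac h2\int_\Omega\rho^q .
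\]
As $h=\frac14(3-p)^2<1$, the set $\Omega$ is empty. Thus $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
We show that all minimizing tangent maps $\Sp^{j-1}\to\Sp^k$ with $j\le n$ are constant.

If $p<2$, then $(n-2)(n-p)>4$, so \eqref{eq:condB} implies $p>\frac53$. The cases $j\le3$ are therefore covered by the preceding proofs, and the cases $j\le p$ by Theorem~\ref{thm:HL}. For $p<j\le n$ and $j\ge4$, both hypotheses remain true with $j$ in place of $n$. This is clear for \eqref{eq:condB}. For \eqref{eq:condA}, note that $j\mapsto k(j-p)^2-4(k-p)(j-1)$ is convex and is negative at $j=p$ and at $j=n$. By induction, it suffices to consider a minimizing tangent map $u\colon\Sp^{n-1}\to\Sp^k$ of class $C^{1,\alpha}$.

We claim that there is $\beta\in(0,1)$ with $(n-2)(1-\beta)\le p-1$ such that, for $q=\kappa+2\beta$,
\begin{equation}\label{eq:choice}
 \beta\,\frac{n+p-2}{n-p}\le\frac{n-1}{n-2}\,(p-1)
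 \qquad\text{and}\qquad
 \beta^2\,\frac n{n-p}\le\frac{n-1}{n-2}\Big(q-\frac{\beta^2}2\Big).
\end{equation}
If $p\ge n-1$, then $\kappa\ge1$ and every sufficiently small $\beta>0$ works. If $p<n-1$, take $\beta=\frac{n-1-p}{n-2}$, so that $(n-2)(1-\beta)=p-1$. The first inequality in \eqref{eq:choice} is then equivalent to \eqref{eq:condB}, because
\[
 (n-1)(p-1)(n-p)-(n-1-p)(n+p-2)=2(p-1)-(n-2)(n-p)(2-p).
\]
For the second, observe that
\[
 \frac{n-2}{n-1}\cdot\frac{n\beta}{n-p}=\frac{n(n-p-1)}{(n-1)(n-p)}\le1 .
\]
It is thus enough to have $\beta\le q-\frac12\beta^2$, that is, $2-p\le\beta-\frac12\beta^2$. This is obvious for $p\ge2$. For $p<2$ we have $\beta>\frac12$ and $p>\frac53$, so $2-p<\frac13<\frac38<\beta-\frac12\beta^2$. The claim is proved.

By \eqref{eq:choice}, $q>0$ and both coefficients in Lemma~\ref{le:mixed} are positive. Hence Theorems~\ref{thm:boch} and~\ref{thm:averaged} apply. Since $k\ge n$, we have $\frac k{k-p}\le\frac n{n-p}$ and $\frac{k+p-2}{k-p}\le\frac{n+p-2}{n-p}$. Lemma~\ref{le:mixed} and \eqref{eq:choice} now give
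\begin{align*}
 \frac{\beta^2}{k-p}\big(k|\nabla\rho|^2+\kappa|\Delta_\infty u|^2\big)
 &=\frac{\beta^2k}{k-p}\big(|\nabla\rho|^2-|\Delta_\infty u|^2\big)+\frac{\beta^2(k+p-2)}{k-p}\,|\Delta_\infty u|^2\\
 &\le\frac{n-1}{n-2}\,\cB_q .
\end{align*}
Combining this with \eqref{eq:averaged}, \eqref{eq:boch} and $\cR\le\frac{n-2}{n-1}\rho^4$, we arrive at
\[
 \int_\Omega\rho^q\Big(\rho^2-\frac{kh}{k-p}\Big)\le\frac{n-1}{n-2}\int_\Omega\rho^{q-2}\cB_q\le\int_\Omega\rho^q\big(\rho^2-(n-1)\big).
\]
Condition \eqref{eq:condA} says that $\frac{kh}{k-p}<n-1$. Hence $\Omega$ is empty and $u$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
For $n=k\ge4$ and $p<k$, condition \eqref{eq:condA} becomes $p>k-4+\frac4k$. For $k=4$ and $k=5$, condition \eqref{eq:condB} becomes $p^2-7p+9\le0$ and $3p^2-23p+32\le0$, respectively. On $1<p<k$ this means $p\ge p_k$, which implies $p>k-4+\frac4k$. For $k\ge6$ the assumption gives $p>2$, so \eqref{eq:condB} holds. The proofs above therefore show that the hypothesis of Theorem~\ref{thm:HL} is satisfied with $\ell=k$. For $p\ge k$ it is satisfied automatically. The assertions on $\sing u$ follow.

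Now let $p<k+1$. The map $x/|x|$ lies in $W^{1,p}(B^{k+1},\Sp^k)$, so there is a minimizer $v$ whose trace is the identity of $\Sp^k$. Minimizers with smooth boundary values are continuous in a neighborhood of the boundary, up to the boundary \cite[Section~5]{HL}. There is no continuous retraction of the closed ball onto $\Sp^k$, so $v$ has an interior singular point. For $n\ge k+1$, comparison on each slice $\{x''=\mathrm{const}\}$ shows that $(x',x'')\mapsto v(x')$ is minimizing in $B^n\subset\R^{k+1}\times\R^{n-k-1}$. Its singular set contains a disc of dimension $n-k-1$.
\end{proof}

\end{document}
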